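\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{The tower height in the arithmetic regularity lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green's regularity lemma for $k$ subsets of a finite abelian group has bounds which are towers of height $O(k^2\epsilon^{-3})$. The best lower bound so far, due to Hosseini, Lovett, Moshkovitz and Shapira, is a tower of height $\Omega(\epsilon^{-1})$ in $(\Z/2\Z)^n$.

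We show that the true height has order $k\epsilon^{-3}$, in every sufficiently large abelian group. If a proportion $\delta$ of irregular values is allowed, where $\epsilon$ and $\delta$ are small, it has order $k\epsilon^{-2}\delta^{-1}$.

The lower bound persists when subgroups and Bohr neighbourhoods are replaced by arbitrary probability measures.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\noindent Gowers \cite{Gow} proved that Szemer\'edi's regularity lemma requires bounds of tower type, and asked how tall the tower has to be. For one formulation of that lemma the question was answered by Fox and Lov\'asz \cite{FL1}. Here we answer it for the arithmetic regularity lemma of Green \cite{Gre}. Write $W(0)=1$, $W(h+1)=2^{W(h)}$, and $W(t)=W(\lceil t\rceil)$ for real $t>0$.

The simplest case is $G=(\Z/2\Z)^n$. A subgroup $H$ is \emph{$\epsilon$-regular} for $f:G\to[0,1]$ if, on all but a proportion $\epsilon$ of the cosets of $H$, every nontrivial normalised Fourier coefficient of $f$ has size at most $\epsilon$. Green \cite[Theorem 2.1]{Gre} showed that there is always such a subgroup of index at most $W(\epsilon^{-3})$, and gave an example needing height about $\frac12\log_2(1/\epsilon)$. Hosseini, Lovett, Moshkovitz and Shapira \cite{HLMS} raised the lower bound to $W(\lfloor 1/(16\epsilon)\rfloor)$, and as far as we know this has not been improved. Our first result is that the exponent $3$ is correct.

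\begin{theorem}\label{thm-model}
Let $0<\epsilon\leq 2^{-6}$ and let $n$ be sufficiently large. There is a function $f:(\Z/2\Z)^n\to[0,1]$ for which every $\epsilon$-regular subgroup has index at least $W(2^{-16}\epsilon^{-3})$.
\end{theorem}

\noindent In a general abelian group $G$ of order $N$, subgroups must give way to something else. The next definition allows anything at all.

\begin{definition}\label{def-window}
A \emph{window} on $G$ is a probability measure $\nu$. Its \emph{index} is $I(\nu)=N\max_y\nu(y)$. For $f:G\to\mathbb{C}$ put $f_\nu(x)=\int f(x+y)\,d\nu(y)$ and
\[ U_\nu f(x)=\sup_{\gamma}\Big|\int\big(f(x+y)-f_\nu(x)\big)\gamma(y)\,d\nu(y)\Big|,\]
where $\gamma$ ranges over the characters of $G$. The window is \emph{$(\epsilon,\delta)$-regular} for $f$ if $U_\nu f(x)>\epsilon$ for at most a proportion $\delta$ of all $x$.
\end{definition}

\noindent For the uniform measure on a subgroup this gives the usual index, and the case $\delta=\epsilon$ is the notion of regularity above. We identify sets with their characteristic functions.

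Green's windows are smoothed Bohr neighbourhoods. Let $R$ be a nonempty set of characters and let $\eta\in(0,1)$. Put $\|x\|_R=\max_{\gamma\in R}|\arg\gamma(x)|/2\pi$, and let $\psi_{R,\eta}$ be the convolution square of the probability measure proportional to $e^{-\|x\|_R/\eta}$. Given $k$ and $\epsilon$, set
\[ \psi_1=\psi_{R,\eta},\qquad \psi_2=\psi_{R,\eta_2},\qquad \eta_2=2^{-40}\epsilon^6\eta/(|R|k^4),\]
\[ Vf(x)=\Big(\sum_y|f*\psi_2(x+y)-f*\psi_1(x)|^2\psi_1(y)\Big)^{1/2}.\]
Following \cite[Definition 5.1]{Gre}, $x$ is an \emph{$\epsilon$-regular value} for $A$ if $VA(x)\leq\epsilon$ and $U_{\psi_2}A(x)\leq\epsilon$. The pair $(R,\eta)$ is \emph{$\epsilon$-regular} for $A$ if fewer than $\epsilon N$ values are irregular. The main theorem of that paper \cite[Theorem 5.2]{Gre} states that any $k$ subsets of $G$ have a common $\epsilon$-regular pair with $|R|,1/\eta\leq W(2^{11}k^2\epsilon^{-3})$. We sharpen it as follows.

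\begin{theorem}[Upper bound]\label{thm-upper}
Let $0<\epsilon,\delta\leq\frac12$ and $A_1,\dots,A_k\subseteq G$. There is a pair $(R,\eta)$ with
\[ |R|,\ 1/\eta,\ I(\psi_2)\ \leq\ W(7k\epsilon^{-2}\delta^{-1})\]
such that, with fewer than $\delta N$ exceptions, each $x\in G$ is an $\epsilon$-regular value for all the $A_i$ at once.
\end{theorem}

\noindent Our main result is that no window does essentially better, in any group.

\begin{theorem}[Lower bound]\label{thm-lower}
There are absolute constants $c,C>0$ with the following property. Let $0<\epsilon,\delta\leq c$, and let $k,h$ be positive integers with $h\leq ck\epsilon^{-2}\delta^{-1}$. Every finite abelian group of order at least $W(h+C)$ contains sets $A_1,\dots,A_k$ such that any window which is $(\epsilon,\delta)$-regular for each of them has index at least $W(h)$.
\end{theorem}

\noindent A point mass is regular for everything and has index $N$. So the condition on the order of the group is also sharp, apart from the value of $C$.

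\begin{corollary}\label{cor}
Let $\epsilon\leq c$, and let $G$ be any abelian group which is sufficiently large in terms of $k$ and $\epsilon$. The least $t$ such that any $k$ subsets of $G$ have a common $\epsilon$-regular pair with $|R|,1/\eta\leq W(t)$ is $\Theta(k\epsilon^{-3})$, with absolute implied constants.
\end{corollary}

\noindent For groups of prime order, the closest earlier lower bound we know is that of Fox, Pham and Zhao \cite{FPZ}. They showed that one application of the lemma, to popular differences, needs height of order $\log(1/\epsilon)$.

For a single set we can also let $\delta$ be close to $1$.

\begin{theorem}\label{thm-few}
There is an absolute constant $c'>0$ such that, if $0<\beta\leq1$ and $0<\epsilon\leq c'\beta^2$, every sufficiently large finite abelian group contains a set $A$ for which any $(\epsilon,1-\beta)$-regular window has index at least $W(c'\beta^4\epsilon^{-2})$.
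\end{theorem}

\noindent Thus for one set and small $\epsilon$ the height has order $\epsilon^{-2}\delta^{-1}$ whenever $\delta$ is bounded away from $1$.

Our examples are built in levels, each of which uses an error-correcting code to force exponentially more structure than the last. This scheme is due to Gowers \cite{Gow}, and its arithmetic form to \cite{Gre} and \cite{HLMS}. Letting the levels add up like a random walk is an idea of Fox and Lov\'asz \cite{FL1}, and the dependence on the proportion of irregular pairs was studied for graphs by Conlon and Fox \cite{CF}. The difficulty is that one level may be masked by the combined effect of the others. We overcome this by giving each level some coordinates of its own. Translating in these coordinates changes that level and no other, while regularity passes from a function to differences of its translates.

We finish with some notation. We write $\T=\mathbb{R}/\Z$ and $e(t)=e^{2\pi\ii t}$, and $\|t\|$ is the distance from $t$ to the nearest integer. The torus $\T^n$ has the metric $\max_t\|x_t-y_t\|$. Put $\partial_af(x)=f(x+a)-f(x)$. The notion of a regular window makes sense on any closed subgroup of $\T^n$, with ``proportion'' meaning Haar probability measure. On such groups $|E|$ denotes the measure of $E$.

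\section{The model case $(\Z/2\Z)^n$}\label{sec2}

\noindent This section proves Theorem \ref{thm-model}. It shows the main idea without technicalities, and nothing later depends on it.

Put $\theta=2\epsilon$ and $q=\lfloor 1/(400\theta^2)\rfloor$, and let $r$ be the largest power of two with $r\leq1/(10\epsilon)$. The number of levels is
\[ s=qr\geq\frac{1}{3200\epsilon^2}\cdot\frac1{20\epsilon}\geq2^{-16}\epsilon^{-3}.\]
Let $d_0=\log_2r+4$, $d_1=1$ and $d_{j+1}=d_j2^{d_j}$ for $j\geq1$. Write points of $G$ as $z=(x_0,\dots,x_s,w)$, with $x_j\in(\Z/2\Z)^{d_j}$ and $w\in(\Z/2\Z)^s$. Any further coordinates play no part.

Divide the possible values of $x_0$ into $r$ classes of size $16$, labelled by the residues modulo $r$. For $1\leq j\leq s$, call a prefix $u=(x_0,\dots,x_{j-1})$ \emph{active} if $x_0$ has label $j$. There are $16\cdot2^{d_1+\dots+d_{j-1}}=16d_j$ active prefixes. Assign to them vectors $\xi_u\in(\Z/2\Z)^{d_j}$ so that, for each $v\neq0$ and each $\omega\in\Z/2\Z$, at least a quarter of them have $\langle\xi_u,v\rangle\neq\omega$. By Hoeffding's inequality a random assignment fails with probability at most $2^{d_j+1}e^{-2d_j}<1$.

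Let $\chi_u(z)=(-1)^{\langle\xi_u,x_j\rangle+w_j}$. Put $g_j(z)=\chi_u(z)$ if the prefix $u=(x_0,\dots,x_{j-1})$ of $z$ is active, and $g_j(z)=0$ otherwise. Let $\phi(t)$ be the point of $[-\frac14,\frac14]$ nearest to $t$, and define
\[ f(z)=\frac12+2\epsilon\sum_{t=1}^{d_0}(-1)^{x_{0,t}}+\phi\Big(\theta\sum_{j=1}^sg_j(z)\Big).\]
Since $2\epsilon d_0\leq2\epsilon(\log_2(1/\epsilon)+1)<\frac14$, this takes values in $[0,1]$. Let $H$ be $\epsilon$-regular for $f$. We show that $x_0,\dots,x_s$ all vanish on $H$. The index of $H$ is then at least $2^{d_s}\geq W(s)$, as required.

\smallskip\noindent\emph{The block $x_0$.} Changing every $w_j$ reverses the sign of the last term of $f$. So the function $b=\frac12+2\epsilon\sum_t(-1)^{x_{0,t}}$ is the average of $f$ and a translate of $f$. Its nontrivial coefficients are therefore at most $\epsilon$ on all but a proportion $2\epsilon$ of the cosets of $H$. Suppose that $x_{0,t}$ does not vanish on $H$. The coefficient of $b$ on $z+H$ at the corresponding character is $2\epsilon\sum_{t'}(-1)^{x_{0,t'}(z)}$, summed over those $t'$ for which $x_{0,t'}$ and $x_{0,t}$ agree on $H$. This has size at least $2\epsilon$ for at least half of all $z$, a contradiction.

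\smallskip\noindent\emph{The block $x_j$.} Suppose that $x_0,\dots,x_{j-1}$ vanish on $H$ but $x_j$ does not. Then $\chi_u$ is nontrivial on $H$ for at least a quarter of the active $u$. The points with such a prefix form a union $B$ of cosets of $H$, of density at least $1/(4r)$.

Let $a$ be the vector whose only nonzero coordinate is $w_j$. Adding $a$ reverses the sign of $g_j$ and fixes $S=\sum_{l\neq j}g_l$. Hence for $z\in B$
\[ f(z)-f(z+a)=2\theta\lambda(z)\chi_u(z),\]
where $0\leq\lambda\leq1$, and $\lambda(z)=1$ if $\theta|S(z)|\leq\frac15$. For fixed $x_0,\dots,x_s$ and random $w$, the quantity $S$ is a sum of at most $q$ independent signs. So $\theta|S|>\frac15$ with probability at most $25\theta^2q\leq\frac1{16}$.

It follows that $\lambda$ has mean greater than $\frac12$ on at least $\frac78$ of the cosets in $B$. On such a coset $z+H$, the coefficient of $\partial_af$ at $\chi_u$ exceeds $\theta=2\epsilon$ in size, so one of $z+H$ and $z+a+H$ is irregular for $f$. The proportion of irregular cosets is thus at least $\frac12\cdot\frac78\cdot\frac1{4r}>\epsilon$. This contradiction proves Theorem \ref{thm-model}.\qed

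\section{General groups: properties of windows}\label{sec3}

\noindent Two things change in general. The group may have no useful subgroups, so we build our example on a model group and then transfer it. Also, a window can only be forced to put \emph{most} of its mass on a small set, and the resulting errors must not accumulate from level to level.

We use the following facts freely. For each $x$, the map $f\mapsto U_\nu f(x)$ is a seminorm which kills constants, so Minkowski's inequality applies to it. Translating $f$ or $\nu$ merely translates $U_\nu f$. By the Cauchy--Schwarz and triangle inequalities,
\begin{equation}\label{eq-norms}
U_\nu f(x)\leq\|f(x+\cdot)\|_{L^2(\nu)}\leq\|f\|_\infty,\qquad U_\nu f(x)\leq2\|f(x+\cdot)\|_{L^1(\nu)}.
\end{equation}
The integral in Definition \ref{def-window} is a covariance, and so equals
\begin{equation}\label{eq-cov}
\int f(x+y)\Big(\gamma(y)-\int\gamma\,d\nu\Big)\,d\nu(y).
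\end{equation}

\begin{lemma}\label{lem-cell}
Let $\chi$ be a character, let $Q$ be a measurable set, and put $m=\int\chi\,d\nu$. For every $x$,
\[ U_\nu\chi(x)\geq1-|m|^2\qquad\text{and}\qquad U_\nu(1_Q\chi)(x)\geq(1-|m|)\,\nu(Q-x).\]
\end{lemma}

\begin{proof}
With $f=1_Q\chi$ and $\gamma=\overline\chi$, the expression \eqref{eq-cov} is
\[ \chi(x)\int_{Q-x}\big(1-\overline m\chi(y)\big)\,d\nu(y).\]
The integrand has real part at least $1-|m|$. When $Q$ is the whole group, the integral is $1-|m|^2$.
\end{proof}

\noindent We also quote three properties of $\psi=\psi_{R,\eta}$ from \cite[Lemma 4.4 (i)--(iv)]{Gre}.
\begin{enumerate}
\item[(P1)] $\psi$ is a symmetric probability measure with nonnegative Fourier transform.
\item[(P2)] $I(\psi)\leq3\eta^{-|R|}$.
\item[(P3)] If $0<\tau<\frac14$, $\eta\leq2^{-12}\tau^2/|R|$ and $\gamma\in R$, then $\sum_y|\gamma(y)-1|\psi(y)\leq\tau$.
\end{enumerate}

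\section{The upper bound}\label{sec4}

\noindent We prove Theorem \ref{thm-upper} by splitting the spectrum into three ranges. The method is standard (see \cite[\S1.2]{Tao}), and only the bookkeeping needs care.

Write $T=k\epsilon^{-2}\delta^{-1}$ and $\widehat f(\gamma)=\E_xf(x)\overline{\gamma(x)}$, and normalise $L^2$ norms by averaging. Let $m_0=\lceil2^{12}k\epsilon^{-2}\rceil$ and $m_{t+1}=2^{m_t^4}$. Let $R_t$ consist of the trivial character and all $\gamma$ with $\max_i|\widehat{A_i}(\gamma)|\geq1/m_t$. Parseval's identity gives $|R_t|\leq m_t^3$ and $\sum_i\sum_{\gamma\neq1}|\widehat{A_i}(\gamma)|^2\leq k/4$. Hence there is an integer $0\leq t\leq5T$ with
\begin{equation}\label{eq-gap}
\sum_{i=1}^k\ \sum_{\gamma\in R_{t+1}\setminus R_t}|\widehat{A_i}(\gamma)|^2<\frac{\epsilon^2\delta}{20}.
\end{equation}
Take $m=m_t$, $R=R_t$ and $\eta=m^{-14}$. Then $\eta_2\geq m^{-21}$, so by (P2)
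\begin{equation}\label{eq-index}
I(\psi_1),\,I(\psi_2)\leq3m^{21m^3}\leq\epsilon m_{t+1}/8.
\end{equation}
Since $T\geq8$, an induction gives $m_j^5\leq W(j+\lfloor T\rfloor)$ for all $j$. So $|R|$, $1/\eta$ and $I(\psi_2)$ are at most $m_{t+1}\leq W(7T)$.

Write $A_i=f_i^\flat+f_i^\natural+f_i^\sharp$, where the three terms have their spectra in $R_t$, in $R_{t+1}\setminus R_t$ and outside $R_{t+1}$ respectively. Put $Sf(x)=\max(Vf(x),U_{\psi_2}f(x))$. For each $x$ this is a seminorm in $f$.

\smallskip\noindent\emph{The terms $f_i^\flat$.} Property (P3) applies to $\psi_1$ and $\psi_2$ with $\tau=m^{-5}$. For $\gamma\in R$ it gives $U_{\psi_2}\gamma\leq\sqrt{2\tau}$ and $V\gamma\leq2\tau+\sqrt{2\tau}$. As $\sum_{\gamma\in R}|\widehat{A_i}(\gamma)|\leq|R|^{1/2}$, we get $Sf_i^\flat\leq3(|R|\tau)^{1/2}\leq3/m\leq\epsilon/4$ everywhere.

\smallskip\noindent\emph{The terms $f_i^\sharp$.} Let $l\in\{1,2\}$. By (P1), the numbers $\sum_y\xi(y)\psi_l(y)$, for characters $\xi$, are nonnegative with sum $N\psi_l(0)\leq I(\psi_l)$. Expanding $f_i^\sharp$ in characters and using \eqref{eq-index}, we find that for all $x$ and $\gamma$
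\[ \Big|\sum_yf_i^\sharp(x+y)\gamma(y)\psi_l(y)\Big|\leq I(\psi_l)/m_{t+1}\leq\epsilon/8.\]
Hence $Sf_i^\sharp\leq\epsilon/4$ everywhere.

\smallskip\noindent\emph{The terms $f_i^\natural$.} For any $f$ we have $\|U_{\psi_2}f\|_2\leq\|f\|_2$ by \eqref{eq-norms}, and $\|Vf\|_2\leq2\|f\|_2$. So $\|Sf\|_2^2\leq5\|f\|_2^2$. By \eqref{eq-gap} and Markov's inequality, fewer than $\delta N$ points $x$ have $Sf_i^\natural(x)>\epsilon/2$ for some $i$.

\smallskip\noindent Every other $x$ has $SA_i(x)\leq\epsilon$ for all $i$, which proves Theorem \ref{thm-upper}.\qed

\section{A tower for arbitrary windows}\label{sec5}

\noindent In this section $K$ is either $\T$ or a subgroup of $\T$ of prime order. An \emph{orthant} of $K^n$ is a set obtained by confining each coordinate to one of the half-circles $[0,\frac12)$ and $[\frac12,1)$. Each half-circle has measure between $\frac13$ and $\frac23$ in $K$.

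Fix a sufficiently large absolute integer constant $D_0$, and put
\[ c_0=D_0^{-5},\qquad D_j=\lfloor2^{D_{j-1}/20}\rfloor\quad(j\geq1).\]
By induction, $40W(j+3)\leq D_j\leq W(j+D_0)$. Let $B_j$ be the box of points whose first $D_j$ coordinates all satisfy $\|y_t\|\leq1/(9D_j)$.

\begin{proposition}\label{prop-main}
Let $0<\epsilon,\delta\leq c_0$, let $k,h$ be positive integers with $h\leq c_0k\epsilon^{-2}\delta^{-1}$, and put $D=D_h$. There are an integer $n\in[D,D^2]$, depending only on $h$, and functions $F_1,\dots,F_k:K^n\to[0,1]$ with the following properties.
\begin{enumerate}
\item[(i)] Each $F_i$ is $D^4$-Lipschitz on each orthant.
\item[(ii)] If a window $\mu$ on $K^n$ is $(\epsilon,\delta)$-regular for $\partial_aF_i$ for every $i$ and every $a\in K^n$, then $\mu$ gives mass at least $\frac34$ to some translate of $B_h$.
\end{enumerate}
\end{proposition}

\noindent We first need a substitute for the codes of \S\ref{sec2}.

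\begin{lemma}\label{lem-code}
Let $d\geq D_0$ and $b\leq d$. Let $(p_u)$ be finitely many weights in $[0,d^{-3}]$ with sum $1$, and let $\omega_u\in\{0,1\}^b$. There are $\xi_u\in\{0,\dots,18d-1\}^d$ such that
\[ \Big|\sum_up_u\,e(\xi_u\cdot x+\omega_u\cdot w)\Big|\leq\frac12\]
for all $x\in\T^d$ and $w\in\T^b$ with $\max_t\|x_t\|>1/(9d)$.
\end{lemma}

\begin{proof}
Choose the $\xi_u$ independently and uniformly, and fix $(x,w)$ in the stated region. Summing a geometric series shows that $|\E e(\xi_u\cdot x)|\leq1/(36d\max_t\|x_t\|)\leq\frac14$. By Hoeffding's inequality for the real and imaginary parts, the sum is within $\frac18$ of its mean except with probability at most $4e^{-d^3/288}$.

The sum is always $120d^2$-Lipschitz in $(x,w)$. Cut $\T^{d+b}$ into cubes of side $1/(1000d^2)$, on each of which the sum varies by less than $\frac18$. Take one point of the region from each cube that meets it. Since $4(1000d^2)^{2d}e^{-d^3/288}<1$, some choice of the $\xi_u$ makes the sum at most $\frac38$ in size at all these points.
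\end{proof}

\noindent\emph{The construction.} Put $\kappa=2^{-11}$, $\theta=\epsilon/\kappa$ and $\rho=\delta/\kappa$, so that $\theta,\rho\leq\frac14$. Write points of $K^n$ as
\[ z=(x,w_1,\dots,w_h),\qquad x\in K^D,\quad w_j\in K^{D_{j-1}+1}.\]
For $1\leq j\leq h$ and $u\in\{0,1\}^{D_{j-1}}$, the \emph{cell} $Q_u$ of level $j$ consists of all $z$ with $x_t\in[\frac{u_t}2,\frac{u_t+1}2)$ for every $t\leq D_{j-1}$. Thus $0<|Q_u|\leq(2/3)^{D_{j-1}}$.

We next decide which cells are active. Represent the cells of each level, in lexicographic order, by consecutive arcs of a circle of length $1$, the length of each arc being the measure of its cell. These subdivisions of the circle are nested. Put $\rho_j=\max(\rho,(3/4)^{D_{j-1}})$. Starting where level $j-1$ stopped, go round the circle declaring cells of level $j$ \emph{active}, until their union $E_j$ has measure at least $\rho_j$. Then $\rho_j\leq|E_j|\leq2\rho_j$.

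Split $\{1,\dots,h\}$ into $k$ intervals, some perhaps empty, each with at most $\theta^{-2}\rho^{-1}=\kappa^3\epsilon^{-2}\delta^{-1}$ elements. The hypothesis on $h$ allows this. The arcs of consecutive levels are laid end to end, and $\sum_j(3/4)^{D_{j-1}}\leq1$. So for each of these intervals $J$ we have, at every point,
\begin{equation}\label{eq-load}
\sum_{j\in J}1_{E_j}\leq1+\sum_{j\in J}|E_j|\leq1+2(1+\theta^{-2})\leq3\theta^{-2}.
\end{equation}

For an active cell $Q_u$ of level $j$, put $p_u=|Q_u|/|E_j|$ and $\omega_u=(u,1)\in\{0,1\}^{D_{j-1}+1}$. We have $p_u\leq(8/9)^{D_{j-1}}\leq D_j^{-3}$, because $\log_2(9/8)>3/20$. Take vectors $\xi_u$ from Lemma \ref{lem-code} with $d=D_j$, and define
\[ \chi_u(z)=e\big(\xi_u\cdot(x_1,\dots,x_{D_j})+\omega_u\cdot w_j\big),\qquad g_j=\operatorname{Re}\sum_u1_{Q_u}\chi_u.\]
Here and below, $u$ runs over the active cells of level $j$. The $k$ functions are
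\begin{equation}\label{eq-F}
F_J=\frac12+\frac1{4D_0}\sum_{t=1}^{D_0}\cos2\pi x_t+\frac1{20}\operatorname{Im}\prod_{j\in J}(1+\ii\theta g_j),
\end{equation}
one for each interval $J$. The truncation of \S\ref{sec2} has been replaced by a Riesz product with imaginary coefficients, a classical device (compare \cite{Hal}).

By \eqref{eq-load}, the product in \eqref{eq-F} has modulus at most $e^{3/2}<5$, and so does any subproduct. Hence $0\leq F_J\leq1$. On an orthant, each $g_j$ is either zero or the real part of one character, and is $120D^2$-Lipschitz. Changing one factor at a time shows that $F_J$ is Lipschitz there with constant $30hD^2+2\leq D^4$. This proves (i).

\medskip\noindent\emph{Proof of \textup{(ii)}.} Let $y,y'$ be independent with law $\mu$. We show by induction that
\begin{equation}\label{eq-ind}
\Prob(y-y'\notin B_j)\leq\tfrac14\qquad(0\leq j\leq h).
\end{equation}
This implies that some translate of $B_j$ has mass at least $\frac34$, so the case $j=h$ gives (ii). Put $\sigma=1$ if $|K|=2$ and $\sigma=\frac12$ otherwise. Note that $g_l(z+v)$ depends on a translation $v=(0,v_1,\dots,v_h)$ only through $v_l$, and has mean zero in $v_l$.

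\smallskip\noindent\emph{The case $j=0$.} Let $F$ be any of the $F_J$. The last term of \eqref{eq-F} vanishes on averaging over the $w_l$. So for $t\leq D_0$
\[ \int_{K^n}e(-a_t)\,\partial_aF(z)\,da=\frac{\sigma}{4D_0}e(x_t).\]
Each $U_\mu\partial_aF$ is at most $1$, and hence has mean at most $\epsilon+\delta$. By Minkowski's inequality and Lemma \ref{lem-cell},
\[ \E\big(1-\cos2\pi(y_t-y'_t)\big)=1-|\E e(y_t)|^2\leq8D_0(\epsilon+\delta).\]
Since $1-\cos2\pi\alpha\geq8\|\alpha\|^2$, Markov's inequality and a union bound over $t$ give $\Prob(y-y'\notin B_0)\leq81D_0^4(\epsilon+\delta)\leq\frac14$.

\smallskip\noindent\emph{Isolating level $j$.} Let $j\geq1$ and assume \eqref{eq-ind} for $j-1$. After translating $\mu$ we may suppose that $\mu(B_{j-1})\geq\frac34$. Let $J$ be the interval containing $j$, and put $F=F_J$. Given $v=(0,v_1,\dots,v_h)$, let $v'$ be obtained by replacing $v_j$ with $0$, and set
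\begin{align*}
\Delta_v(z)&=F(z+v)-F(z+v')\\
&=\frac{\theta}{20}\big(g_j(z+v)-g_j(z)\big)\operatorname{Re}\prod_{l\in J\setminus\{j\}}\big(1+\ii\theta g_l(z+v)\big).
\end{align*}
The first line shows that $\mu$ is $(\epsilon,\delta)$-regular for $\Delta_v$. The second shows that $|\Delta_v|\leq\theta/2$, so that even the irregular values contribute little. As $|E_j|\geq\delta/\kappa$, we obtain
\begin{equation}\label{eq-local}
\int_{E_j}U_\mu\Delta_v(z)\,dz\leq\epsilon|E_j|+\frac{\delta\theta}2\leq\frac32\kappa\theta|E_j|.
\end{equation}

Averaging over the $v_l$ with $l\neq j$ turns the product in $\Delta_v$ into $1$. The characters $v_j\mapsto e(\omega_u\cdot v_j)$ are nontrivial and distinct. If $|K|>2$, no product of two of them is trivial, because each $\omega_u$ ends in $1$. If $|K|=2$, all characters are real. In both cases
\[ \int e(-\omega_u\cdot v_j)\,\Delta_v\,dv=\frac{\sigma\theta}{20}\,1_{Q_u}\chi_u.\]
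Therefore $U_\mu(1_{Q_u}\chi_u)\leq40\theta^{-1}\int U_\mu\Delta_v\,dv$ pointwise. Integrate this over $Q_u$, sum over $u$ and use \eqref{eq-local}. The result is
\begin{equation}\label{eq-cells}
\sum_u\int_{Q_u}U_\mu(1_{Q_u}\chi_u)(z)\,dz\leq60\kappa|E_j|.
\end{equation}

\smallskip\noindent\emph{Concentration at level $j$.} Translation by $\alpha\in K$ moves at most a proportion $3\|\alpha\|$ of a half-circle out of that half-circle. So translation by an element of $B_{j-1}$ keeps at least $\frac23$ of $Q_u$ inside $Q_u$, and
\[ \int_{Q_u}\mu(Q_u-z)\,dz\geq\frac34\cdot\frac23|Q_u|=\frac12|Q_u|.\]
Put $m_u=\int\chi_u\,d\mu$. Lemma \ref{lem-cell} and \eqref{eq-cells} give $\sum_up_u(1-|m_u|)\leq120\kappa$. Hence
\[ \E\Big(1-\operatorname{Re}\sum_up_u\chi_u(y-y')\Big)=\sum_up_u(1-|m_u|^2)\leq240\kappa.\]
The random variable on the left is nonnegative, and by Lemma \ref{lem-code} it is at least $\frac12$ when $y-y'\notin B_j$. Thus $\Prob(y-y'\notin B_j)\leq480\kappa<\frac14$. This proves \eqref{eq-ind} and Proposition \ref{prop-main}.\qed

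\section{Transfer to a given group}\label{sec6}

\noindent We first pass from functions to sets. Random rounding is used for this purpose in \cite{Gow} and \cite{HLMS}. The version below handles all windows at once.

\begin{lemma}\label{lem-round}
For every $f:G\to[0,1]$ there is $A\subseteq G$ such that every window $\nu$ satisfies $\E_xU_\nu(A-f)(x)\leq4I(\nu)N^{-1/8}$.
\end{lemma}

\begin{proof}
Put each $x$ in $A$ independently with probability $f(x)$. Let $g=A-f$ and
\[ \Lambda(a,b)=\E_x\,g(x)g(x+a)g(x+b)g(x+a+b).\]
For all but a proportion $4/N$ of the pairs $(a,b)$, the elements $0,a,b,a+b$ are distinct. In that case each term of the average has expectation zero and is independent of all but at most $16$ terms, so $|\Lambda(a,b)|$ has expectation at most $4N^{-1/2}$. We may therefore fix $A$ with $\E_{a,b}|\Lambda(a,b)|\leq8N^{-1/2}$.

Any real function $\phi$ on $G$ satisfies
\[ \sum_\gamma|\widehat\phi(\gamma)|^4=\E_{y,a,b}\,\phi(y)\phi(y+a)\phi(y+b)\phi(y+a+b).\]
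Apply this to $\phi(y)=N\nu(y)g(x+y)$, for which $U_\nu g(x)\leq2\max_\gamma|\widehat\phi(\gamma)|$, and average over $x$. This gives $\E_x(U_\nu g(x))^4\leq16I(\nu)^4\E_{a,b}|\Lambda(a,b)|$. H\"older's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem-transfer}
Let $n\geq1$ and $M\geq16$ be integers, and suppose that $N\geq M^{n^2}$. There are a group $K$ as in \S\ref{sec5} and a homomorphism $\pi:G\to K^n$ with the following properties.
\begin{enumerate}
\item[(i)] For any $a\in K^n$ and any $d$ coordinates, at most $2^{-d}N$ elements $x$ satisfy $\|\pi(x)_t-a_t\|\leq\frac19$ in all those coordinates.
\item[(ii)] If $F:K^n\to[0,1]$ is $L$-Lipschitz on each orthant, there is $A\subseteq G$ for which the following holds. Whenever $\nu$ is $(\epsilon,\delta)$-regular for $A$ and
\begin{equation}\label{eq-err}
4I(\nu)N^{-1/8}+(4L+16n)/M\leq\epsilon\delta',
\end{equation}
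the image $\pi_*\nu$ is $(2\epsilon,\delta+\delta')$-regular for $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct $\pi$ together with a coupling of a uniform $x\in G$ and a Haar-distributed $z\in K^n$. Write $G$ as a product of cyclic groups of orders $q_1\mid\dots\mid q_r=q$, with $q_1>1$.

If $q<M^n$ then $r\geq n$. Let $K$ have prime order dividing $q_1$, let $\pi$ be any surjective homomorphism onto $K^n$, and put $z=\pi(x)$.

If $q\geq M^n$, let $K=\T$. Take a homomorphism $\gamma:G\to\T$ with image of order $q$, and put $\pi(x)_t=M^{t-1}\gamma(x)$. Add to $\gamma(x)$ an independent uniform element of $[0,1/q)$. The sum is uniform on $[0,1)$, so its base $M$ digits $b_1,b_2,\dots$ are independent and uniform. Given these, choose the $z_t$ independently and uniformly from $[b_t/M,(b_t+1)/M)$. Then $z$ is Haar-distributed, and $\|z_t-\pi(x)_t\|\leq1/M+M^{n-1}/q\leq2/M$ for all $t$.

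An arc of radius $\frac19$ has measure at most $\frac12$ in a group of prime order, and an arc of radius $\frac19+\frac2M$ has measure at most $\frac12$ in $\T$. This gives (i).

For (ii), take $A$ from Lemma \ref{lem-round} with $f=F\circ\pi$, and put $\mu=\pi_*\nu$. Characters of $K^n$ pull back to characters of $G$, so $U_\mu F(\pi(x))\leq U_\nu f(x)$. With \eqref{eq-norms} this gives
\[ U_\mu F(z)\leq U_\nu A(x)+U_\nu(A-f)(x)+2\int|F(z+y)-F(\pi(x)+y)|\,d\mu(y).\]
The integral vanishes if $K$ is finite. If $K=\T$, then for each fixed $y$ the points $z+y$ and $\pi(x)+y$ lie in the same orthant except with probability at most $8n/M$. So the sum of the last two terms has expectation at most the left side of \eqref{eq-err}. It therefore exceeds $\epsilon$ with probability at most $\delta'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
Let $c=c_0/64$, $C=D_0+2$ and $D=D_h$. Increasing $\epsilon$ or $\delta$ only strengthens the conclusion. So we may assume that either $\epsilon=\delta=c$ or $h=ck\epsilon^{-2}\delta^{-1}$. In both cases $\epsilon\delta\geq c^2/h\geq D^{-2}$.

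Take $n$ from Proposition \ref{prop-main} and put $M=2^D$. Since $N\geq W(h+C)\geq2^{D^5}\geq M^{n^2}$, Lemma \ref{lem-transfer} supplies $K$ and $\pi$. Apply Proposition \ref{prop-main} with parameters $(4\epsilon,4\delta)$, and let $A_1,\dots,A_k$ be the sets associated to the functions $F_i$ by Lemma \ref{lem-transfer} (ii).

Suppose that $\nu$ is $(\epsilon,\delta)$-regular for each $A_i$ and that $I(\nu)\leq2^{D-1}$. With $L=D^4$, the left side of \eqref{eq-err} is less than $D^{-2}\leq\epsilon\delta$. So $\pi_*\nu$ is $(2\epsilon,2\delta)$-regular for each $F_i$, and hence $(4\epsilon,4\delta)$-regular for each $\partial_aF_i$. It follows that $\pi_*\nu$ gives mass at least $\frac34$ to a translate of $B_h$. The preimage of this translate has at most $2^{-D}N$ elements, so $I(\nu)\geq\frac34\cdot2^D$, a contradiction. Thus every regular window has index greater than $2^{D-1}\geq W(h)$.
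\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The upper bound is Theorem \ref{thm-upper} with $\delta=\epsilon$. For the lower bound, take the sets of Theorem \ref{thm-lower} with $\delta=\epsilon$ and $h=\lfloor ck\epsilon^{-3}\rfloor$. If $(R,\eta)$ is $\epsilon$-regular for them, then $\psi_2$ is an $(\epsilon,\epsilon)$-regular window. Put $Y=\max(|R|,1/\eta,2k/\epsilon)$. By (P2),
\[ W(h)\leq I(\psi_2)\leq3Y^{48Y}\leq2^{2^Y}.\]
So $Y\geq W(h-2)$. As $2k/\epsilon<W(h-2)$, one of $|R|$ and $1/\eta$ is at least $W(h-2)$.
\end{proof}

\section{Windows with few regular values}\label{sec7}

\noindent We deduce Theorem \ref{thm-few} by averaging independent copies of our example. The tool is Kleitman's form of the Littlewood--Offord theorem \cite{Kle} (see also \cite[\S4]{Bol}). It states that if $m$ vectors in a normed space all have norm greater than $\lambda$, then a set of diameter at most $\lambda$ contains at most $\binom m{\lfloor m/2\rfloor}$ of their $2^m$ subset sums, counted with multiplicity. This binomial coefficient is at most $2^m(m+1)^{-1/2}$.

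\begin{proof}[Proof of Theorem \ref{thm-few}]
Let $c'=2^{-14}c_0^2$, $r=\lceil9/(c_0\beta^2)\rceil$ and $\epsilon'=8r\epsilon$. Then $\epsilon'\leq c_0$, and $h=\lfloor(\epsilon')^{-2}\rfloor$ is at least $c'\beta^4\epsilon^{-2}$. Let $F$ be given by Proposition \ref{prop-main} with $k=1$ and parameters $(\epsilon',c_0)$. On $(K^n)^r$ define
\[ \widetilde F(z_1,\dots,z_r)=\frac1r\sum_{l=1}^rF(z_l).\]
Here $K$ comes from Lemma \ref{lem-transfer} in dimension $nr$, with $M$ large in terms of $\epsilon$ and $\beta$. Let $A$ be the set associated to $\widetilde F$.

Suppose that $\nu$ is $(\epsilon,1-\beta)$-regular for $A$ and that $I(\nu)\leq2^{D-1}$. For large $N$, condition \eqref{eq-err} holds with $\delta'=\beta/2$. So $\mu=\pi_*\nu$ satisfies $U_\mu\widetilde F\leq2\epsilon$ on a set of measure at least $\beta/2$. For $z\in K^n$ define a vector in $\ell^\infty$, indexed by the characters of $(K^n)^r$, by
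\[ v_l(z)=\Big(\int F(z+y_l)\Big(\gamma(y)-\int\gamma\,d\mu\Big)\,d\mu(y)\Big)_\gamma.\]
By \eqref{eq-cov}, independent uniform points $z_1,\dots,z_r$ satisfy
\begin{equation}\label{eq-ball}
\Prob\Big(\Big\|\sum_lv_l(z_l)\Big\|_\infty\leq2r\epsilon\Big)\geq\beta/2.
\end{equation}

We claim that for some $l$, independent uniform $z,z'$ satisfy
\[ \Prob\big(\|v_l(z)-v_l(z')\|_\infty>4r\epsilon\big)<c_0/2.\]
Suppose not. Generate each $z_l$ by sampling two independent points and then choosing one of them at random. Let $m$ be the number of $l$ for which the two values of $v_l$ are more than $4r\epsilon$ apart. Then $m$ stochastically dominates a binomial variable with parameters $r$ and $c_0/2$, so $\E(m+1)^{-1}\leq2/(rc_0)$. Condition on all the pairs and on the choices at the other $r-m$ indices. Kleitman's theorem then bounds the probability in \eqref{eq-ball} by
\[ \E(m+1)^{-1/2}\leq(2/(rc_0))^{1/2}<\beta/2,\]
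a contradiction. This proves the claim.

For this $l$, the function $v_l$ is within $4r\epsilon$ of a fixed vector outside a set of measure $c_0/2$. So for each $a$ we have $\|v_l(z+a)-v_l(z)\|_\infty\leq\epsilon'$ outside a set of measure $c_0$. Restricting to characters of the $l$th factor, we see that the $l$th marginal of $\mu$ is $(\epsilon',c_0)$-regular for every $\partial_aF$. Proposition \ref{prop-main} and Lemma \ref{lem-transfer} (i) now give $I(\nu)\geq\frac34\cdot2^D$, a contradiction. Hence $I(\nu)>2^{D-1}\geq W(h)$.
\end{proof}

\section{Further remarks}\label{sec8}

\noindent\emph{I. Regularity on average.} One might ask instead that $\E_xU_\nu A(x)\leq\epsilon$. This is the arithmetic counterpart of the notion studied in \cite{FL1}, and the height is again of order $\epsilon^{-2}$. Such a window is $(2\epsilon,\frac12)$-regular, so the lower bound follows from Theorem \ref{thm-few}. For the upper bound, the argument of \S\ref{sec4} with $k=1$ and $\delta=\frac12$ gives $\E_xSA_1(x)\leq\epsilon/2+\|Sf_1^\natural\|_2\leq\epsilon$.

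\medskip\noindent\emph{II. What is left open.} We have determined the height only up to a constant factor, and we do not claim that the power of $\beta$ in Theorem \ref{thm-few} is best possible. Our results also give no new bounds for the arithmetic removal lemma \cite[Theorem 1.5]{Gre}, which can be proved without full regularity. Fox's argument \cite{Fox} gives height $O(\log(1/\epsilon))$ for that problem, and for triangles in $(\Z/p\Z)^n$ with $p$ fixed the bounds are polynomial \cite{FL2}.

\end{document}
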